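\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title[Gromov width of Bott-Samelson varieties]{A short computation of the Gromov width of Bott-Samelson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonala and Cupit-Foutou showed that the Gromov width of the Bott-Samelson variety of a reduced word, with a rational K\"ahler form, is the least area of a minimal curve. We give a short proof that works for every K\"ahler form. The balls are obtained by comparing a potential on the open cell with the Fubini-Study potential, one coordinate at a time.
\end{abstract}

\maketitle

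\section{Introduction}

The Gromov width $w_G(X,\omega)$ of a symplectic manifold is the supremum of the capacities $\pi R^2$ of the standard balls of radius $R$ and dimension $\dim X$ that embed symplectically in $X$. It was determined for rational coadjoint orbits in~\cite{Cas,FLP}, for generalized Bott manifolds in~\cite{HLS}, and for Bott-Samelson varieties with a rational K\"ahler form by Bonala and Cupit-Foutou in~\cite{BCF}. The proof in~\cite{BCF} relies on the classification of minimal curves by Brion and Kannan (\cite{BK21}), on generalized Demazure modules, and on Kaveh's embedding theorem for Newton-Okounkov bodies (\cite{Kav}). Newton-Okounkov bodies also underlie the recent extension to generalized Bott-Samelson varieties in~\cite{BS}.

In this paper, we prove the theorem of~\cite{BCF} without these tools and without the rationality assumption. We use one geometric fact: a Bott-Samelson variety is a compactification of $\mathbb C^r$ whose boundary divisors are dual to the coordinate axes. A K\"ahler class is therefore a combination of the boundary divisors, and the coefficients are the areas of the axes.

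Both bounds are read off from this expression. First, an axis of least area cannot break while it passes through the origin. Since $\mathbb C^r$ is affine, it cannot move either, and Gromov's theorem gives the upper bound. Secondly, the expression bounds the growth of a K\"ahler potential on $\mathbb C^r$ from below. This allows us to trade the potential for that of Fubini-Study in $r$ steps, none of which increases the width. The only symplectic input for the lower bound is Moser's argument.

We now fix the notation. Let $G$ be a simply connected semisimple complex group, $B$ a Borel subgroup and $T\subset B$ a maximal torus. To a simple root $\alpha_i$ are attached a fundamental weight $\varpi_i$, a reflection $s_i$ with representative $\dot s_i\in G$, and a minimal parabolic subgroup $P_i\supset B$. Throughout, ${\bf i}=(i_1,\ldots,i_r)$ is a reduced word with $r\geq1$, and
$$
Z_{\bf i}=P_{i_1}\times^B P_{i_2}\times^B\cdots\times^B P_{i_r}/B
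$$
is its Bott-Samelson variety. The orbit $Z^\circ=Bz_0$ of the point $z_0=[\dot s_{i_1},\ldots,\dot s_{i_r}]$ is an open cell. Its coordinates are recalled in Section~\ref{sec:BS}, along with the notion of a minimal curve. We write $C_1,\ldots,C_r$ for the closures of the coordinate axes and, for a closed $2$-form $\omega$ on $Z_{\bf i}$, we put
$$
\ell_j=\omega([C_j])=\int_{C_j}\omega,\qquad \kappa=\min\{\ell_1,\ldots,\ell_r\}.
$$

Section~\ref{sec:up} contains the upper bound.

\begin{theorem}\label{thm:upper}
For every K\"ahler form $\omega$ on $Z_{\bf i}$, we have $w_G(Z_{\bf i},\omega)\leq\kappa$.
\end{theorem}

Section~\ref{sec:lower} contains the lower bound, for which positivity is needed on the cell only.

\begin{theorem}\label{thm:lower}
Let $\omega$ be a smooth closed real $(1,1)$-form on $Z_{\bf i}$ which is K\"ahler on $Z^\circ$. Then $w_G(Z^\circ,\omega)\geq\kappa$.
\end{theorem}

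In particular, we obtain the bound that Fang, Littelmann and Pabiniak proved in~\cite{FLP} for rational orbits.

\begin{corollary}\label{cor:orbit}
Let $\lambda\neq0$ be a real dominant weight. Let $O_\lambda$ be its coadjoint orbit under a maximal compact subgroup of $G$, with the Kirillov-Kostant-Souriau form normalized to have class $\lambda$. Then
$$
w_G(O_\lambda)\geq\min\{\langle\lambda,\alpha_i^\vee\rangle:\langle\lambda,\alpha_i^\vee\rangle\neq0\}.
$$
\end{corollary}

Define $\pi_k:Z_{\bf i}\to G/B$ by $[p_1,\ldots,p_r]\mapsto p_1\cdots p_kB$. Let $\mathcal L(\mu)$ be the line bundle on $G/B$ of degree $\langle\mu,\alpha_i^\vee\rangle$ on each $P_i/B$, and set $\mathcal L_k=\pi_k^*\mathcal L(\varpi_{i_k})$. The K\"ahler classes of $Z_{\bf i}$ are the classes $\sum_k m_kc_1(\mathcal L_k)$ with ${\bf m}\in\mathbb R_{>0}^r$, by~\cite[Theorem 3.1]{LT}. The two theorems, together with Lemma~\ref{lem:dual} and Corollary~\ref{cor:area} below, give the main result of~\cite{BCF} for all of these classes.

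\begin{corollary}\label{cor:main}
Let $\omega$ be a K\"ahler form on $Z_{\bf i}$ of class $\sum_k m_kc_1(\mathcal L_k)$. Then
\begin{align*}
w_G(Z_{\bf i},\omega)
&=\min_{1\leq j\leq r}\Big(m_j+\sum_{j<k\leq r}m_k\langle\varpi_{i_k},s_{i_k}\cdots s_{i_{j+1}}(\alpha_{i_j}^\vee)\rangle\Big)\\
&=\min\{\omega([C]):\text{$C$ a $T$-stable curve through $z_0$}\}\\
&=\min\{\omega([C]):\text{$C$ a minimal curve of $Z_{\bf i}$}\}.
\end{align*}
\end{corollary}

Several ideas below are borrowed. That curves of least area through a general point form a compact unobstructed family is the argument of Koll\'ar and Ruan (\cite{Kol98,Ruan}). It was applied to the Gromov width of uniruled manifolds in~\cite{BCF2}. The gluing of potentials in Lemma~\ref{lem:glue} is the method by which Witt Nystr\"om turns growth conditions into K\"ahler embeddings (\cite[\S11]{WN18}). Rescaling coordinates along a flag of subvarieties appears in~\cite{Kav,WN15}, and an induction of the same shape, for Seshadri constants of toric varieties, appears in~\cite[Theorem 3.6]{Ito}. What we add is the criterion of Proposition~\ref{prop:criterion}, and the use of the boundary divisors both to verify it and to count curves.

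\begin{remark}
Another proof for rational classes can be assembled from later work. One combines~\cite{BCF2} with the Seshadri constants at $T$-fixed points found in~\cite[Theorem 3.4]{BHK} and with the inequality of McDuff and Polterovich (\cite{MP}). The lower bound then depends on the description of the $T$-stable curves, on flat limits of curves in a blow-up, on a numerical criterion for ampleness and on the symplectic blow-down. None of these is used here.
\end{remark}

\section{Bott-Samelson varieties}\label{sec:BS}

The standard facts recalled before Lemma~\ref{lem:dual} can be found in~\cite{LT} and~\cite[Chapter II.13]{Jan}.

Let $x_\alpha:\mathbb C\to U_\alpha$ parametrize the root subgroup of a root $\alpha$, and put $g_k(t)=x_{\alpha_{i_k}}(t)\dot s_{i_k}$. We identify $P_{i_k}/B$ with $\mathbb P^1$ so that $g_k(t)B$ is the point $t$ and $B$ is the point $\infty$. Forgetting the last factors exhibits $Z_{\bf i}$ as a tower of $\mathbb P^1$-bundles with sections. It is thus smooth and projective, and the classes of the divisors
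$$
D_k=\{[p_1,\ldots,p_r]:p_k\in B\},\qquad 1\leq k\leq r,
$$
form a basis of $H^2(Z_{\bf i},\mathbb Z)$. The map
$$
(t_1,\ldots,t_r)\longmapsto[g_1(t_1),\ldots,g_r(t_r)]
$$
identifies $\mathbb C^r$ with the complement of $D_1\cup\cdots\cup D_r$. The origin is $z_0$, and $T$ acts diagonally in these coordinates, so the curves $C_j$ are $T$-stable. As ${\bf i}$ is reduced, this copy of $\mathbb C^r$ is the orbit $Z^\circ=Bz_0$.

The fibers of the tower through $z_0$ form a flag $Z_{\bf i}=Y_1\supset\cdots\supset Y_{r+1}=\{z_0\}$, where
$$
Y_k=\{[\dot s_{i_1},\ldots,\dot s_{i_{k-1}},p_k,\ldots,p_r]\}\simeq Z_{(i_k,\ldots,i_r)}.
$$
Thus $Y_k\cap Z^\circ=\{t_1=\cdots=t_{k-1}=0\}$. On $Y_k$, the coordinate $t_k$ extends to the morphism $q_k:Y_k\to\mathbb P^1$ given by $p_kB$, and
\begin{equation}\label{eq:q}
q_k^*(0)=Y_{k+1},\qquad q_k^*(\infty)=D_k|_{Y_k}.
\end{equation}

The curves $C_j$ were studied in~\cite[Lemma 4.1]{BK21}, where the degrees in the next lemma appear. We give a direct proof.

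\begin{lemma}\label{lem:dual}
Each $C_j$ is isomorphic to $\mathbb P^1$, and $D_k\cdot C_j=\delta_{jk}$. The degree of $\pi_k^*\mathcal L(\mu)$ on $C_j$ is $\langle\mu,s_{i_k}\cdots s_{i_{j+1}}(\alpha_{i_j}^\vee)\rangle$ if $k\geq j$, and $0$ if $k<j$.
\end{lemma}

\begin{proof}
Let $S\simeq SL_2$ be generated by $U_{\pm\alpha_{i_j}}$, and consider the map
$$
S\longrightarrow Y_j,\qquad g\longmapsto[\dot s_{i_1},\ldots,\dot s_{i_{j-1}},g,\dot s_{i_{j+1}},\ldots,\dot s_{i_r}].
$$
For $k\geq j$, put $n_k=\dot s_{i_{j+1}}\cdots\dot s_{i_k}$, so that $n_j=1$. The root $n_k^{-1}(\alpha_{i_j})$ is positive because ${\bf i}$ is reduced. Hence, for $b\in S\cap B$, the elements $b_k=n_k^{-1}bn_k$ lie in $B$. They satisfy $b_j=b$ and $b_{k-1}^{-1}\dot s_{i_k}b_k=\dot s_{i_k}$ for $k>j$, so $g$ and $gb$ have the same image. The map therefore descends to $S/(S\cap B)=\mathbb P^1$, where it is a section of $q_j$ with image $C_j$. By its definition it avoids $D_k$ for $k\neq j$, and $D_j\cdot C_j=1$ by~\eqref{eq:q}.

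If $k<j$, then $\pi_k$ is constant on $C_j$. If $k\geq j$, it is a translate of $g\mapsto gn_kB$. This map pulls $\mathcal L(\mu)$ back to the homogeneous bundle of weight $n_k(\mu)$, whose degree is $\langle n_k(\mu),\alpha_{i_j}^\vee\rangle=\langle\mu,n_k^{-1}(\alpha_{i_j}^\vee)\rangle$.
\end{proof}

It follows that, for every closed $2$-form $\omega$,
\begin{equation}\label{eq:class}
[\omega]=\ell_1[D_1]+\cdots+\ell_r[D_r].
\end{equation}

A family of rational curves on $Z_{\bf i}$ is the normalization $\mathcal K$ of an irreducible component of the locus of integral rational curves in the Chow variety (see~\cite[II.2]{Kol}). Its members are called \emph{minimal curves} if, for a general point $x$, the subvariety $\mathcal K_x$ of members through $x$ is non-empty and projective.

\begin{corollary}\label{cor:area}
Let $\omega$ be a K\"ahler form on $Z_{\bf i}$.
\begin{enumerate}
\item Every irreducible curve that meets $Z^\circ$ has area at least $\kappa$.
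\item The least area of a $T$-stable curve through $z_0$ is $\kappa$, and so is the least area of a minimal curve.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Such a curve $C$ lies in no $D_k$, so the integers $D_k\cdot C$ are non-negative. They are not all zero, since $\mathbb C^r$ contains no compact curve. Now use~\eqref{eq:class}.

(2) A minimal curve is homologous to a member of its family that meets $Z^\circ$. So all the curves in question have area at least $\kappa$, and it remains to see that $C_j$ is minimal when $\ell_j=\kappa$. Let $\mathcal K$ be a family containing $C_j$ and let $x\in Z^\circ$. The connected group $B$ preserves $\mathcal K$, hence $\mathcal K_x\neq\emptyset$. A limit of members of $\mathcal K_x$ in the Chow variety is an effective cycle of area $\kappa$ with rational components, one of which contains $x$. By (1), it is an integral curve. Thus $\mathcal K_x$ is projective.
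\end{proof}

\section{Upper bound}\label{sec:up}

Let $X$ be a projective manifold and $0\neq A\in H_2(X,\mathbb Z)$. Let $\overline{\mathcal M}$ be the compact moduli space of stable maps to $X$ of genus $0$ and class $A$ with one marked point, and let $ev:\overline{\mathcal M}\to X$ be the evaluation map. The Gromov-Witten invariant $GW^X_{A,1}(\mathrm{PD}[pt])$ is the integral of $ev^*\mathrm{PD}[pt]$ over the virtual class of $\overline{\mathcal M}$. Its algebraic and symplectic definitions agree (\cite{Sie}). Like the earlier proofs, ours uses the following general form of the non-squeezing theorem.

\begin{theorem}[{Gromov \cite{Gro}; see \cite[Theorem 4.1]{HLS}}]\label{thm:Gromov}
If $GW^X_{A,1}(\mathrm{PD}[pt])\neq0$, then $w_G(X,\omega)\leq\omega(A)$ for every K\"ahler form $\omega$ on $X$.
\end{theorem}

We only need to evaluate the invariant in the transverse case. An embedding $u:\mathbb P^1\to X$ is \emph{free} if $u^*T_X$ is a sum of line bundles of non-negative degrees. Then $H^1(u^*T_X)=H^1(u^*T_X(-1))=0$. Hence, near $u$, the space $\overline{\mathcal M}$ is an unobstructed complex manifold and $ev$ is a submersion (see~\cite[II.1 and II.3]{Kol}), and the virtual class is the fundamental class there (\cite[\S5]{BF}). Consequently, if some fiber of $ev$ consists of finitely many free embeddings, their number is $GW^X_{A,1}(\mathrm{PD}[pt])$.

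Theorem~\ref{thm:upper} therefore follows from Theorem~\ref{thm:Gromov} and the next statement.

\begin{proposition}
Let $\omega$ be a K\"ahler form on $X=Z_{\bf i}$, and let $A=[C_j]$ with $\ell_j=\kappa$. Then $M=ev^{-1}(z_0)$ is a non-empty finite set of free embeddings.
\end{proposition}

\begin{proof}
The curve $C_j$ gives a point of $M$. Let $u$ be any point of $M$. Some non-constant component of $u$ passes through $z_0$. By Corollary~\ref{cor:area}(1), it takes up the whole area $\kappa$, so any other component is constant. With a single marked point, a constant leaf of the dual tree would be unstable. Hence the domain of $u$ is $\mathbb P^1$.

Let $k\leq r$ be the largest index such that $u(\mathbb P^1)\subset Y_k$. By~\eqref{eq:q}, the map $q_k\circ u$ takes the value $0$ without being identically $0$, and its degree is $D_k\cdot A=\delta_{jk}$. So $k=j$, and $u$ has a unique parametrization for which $q_j\circ u=\mathrm{id}$. In particular, $u$ is an embedding. It meets $D_j$ only at $\infty$. It avoids the other boundary divisors, as it lies in none of them and has intersection number $0$ with each. Thus
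\begin{equation}\label{eq:affine}
u(\mathbb C)\subset Z^\circ=\mathbb C^r.
\end{equation}

The vector fields induced by $B$ span the tangent space at $z_0$. Therefore $u^*T_X$ is generated by global sections at one point, which excludes summands of negative degree. So every $u\in M$ is free, and $M$ is a compact complex manifold. The map $q_j$ identifies its universal curve with $M\times\mathbb P^1$. For each $z\in\mathbb C$, we then get from~\eqref{eq:affine} a holomorphic map $M\to\mathbb C^r$, $u\mapsto u(z)$, which is locally constant by compactness. These values determine $u$. Hence the connected components of $M$ are points.
\end{proof}

\section{Lower bound}\label{sec:lower}

We first prove a criterion for K\"ahler forms on $\mathbb C^r$, and then apply it to $Z^\circ$. We normalize $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and we abbreviate plurisubharmonic to psh.

\subsection{}
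All our embeddings come from the following lemma.

\begin{lemma}\label{lem:glue}
Let $\varphi,\psi$ be smooth strictly psh functions on $\mathbb C^r$, and let $K$ be a compact subset of an open ball $\Omega$. Suppose that
\begin{equation}\label{eq:gap}
\max_K\,(\varphi-\psi)<\min_{\partial\Omega}\,(\varphi-\psi).
\end{equation}
Then a neighbourhood of $K$ in $(\mathbb C^r,dd^c\psi)$ embeds symplectically in $(\mathbb C^r,dd^c\varphi)$.
\end{lemma}

\begin{proof}
After adding a constant to $\psi$, there is $\eta>0$ such that $f=\varphi-\psi$ satisfies $f<-\eta$ on $K$ and $f>\eta$ on $\partial\Omega$. Take a smooth convex function $\chi$ with $\chi(s)=0$ for $s\leq-\eta$ and $\chi(s)=s$ for $s\geq\eta$; note that $0\leq\chi'\leq1$. Define $\tilde\varphi=\psi+\chi(f)$ on $\Omega$ and $\tilde\varphi=\varphi$ elsewhere. This function is smooth and equals $\psi$ near $K$. It is strictly psh, since on $\Omega$
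$$
dd^c\tilde\varphi=(1-\chi'(f))\,dd^c\psi+\chi'(f)\,dd^c\varphi+\chi''(f)\,df\wedge d^cf.
$$
The segment from $dd^c\varphi$ to $dd^c\tilde\varphi$ consists of K\"ahler forms, and $d^c(\tilde\varphi-\varphi)$ has compact support. By Moser's argument (\cite{Mos}), the two forms are symplectomorphic.
\end{proof}

Call a smooth function $F:\mathbb C^r\to\mathbb R_{>0}$ \emph{admissible} if $\log F$ is strictly psh and $F(t)\to\infty$ as $|t|\to\infty$. For such an $F$, write
$$
w_G(F)=w_G(\mathbb C^r,dd^c\log F).
$$
The Fubini-Study form is the basic example. For $b>0$, the map $t\mapsto t/\sqrt{\pi(b+|t|^2)}$ is a symplectomorphism from $(\mathbb C^r,dd^c\log(b+|t|^2))$ onto the standard open ball of capacity $1$. Thus
\begin{equation}\label{eq:FS}
w_G(b+|t|^2)=1.
\end{equation}

\begin{lemma}\label{lem:rules}
Let $F$, $H$ and $H_1,H_2,\ldots$ be admissible.
\begin{enumerate}
\item If $H/F$ is bounded, then $w_G(H)\leq w_G(F)$.
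\item If $H_n\to H$ locally uniformly, then $w_G(H)\leq\liminf_n w_G(H_n)$.
\item If $P,Q$ are endomorphisms of $\mathbb C^r$ with $\ker P\cap\ker Q=0$, then $|Pt|^2+F(Qt)$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $0<a<w_G(H)$ and $0<\theta<1$, and put $\psi=\theta\log H$. Some compact set $K$ contains a symplectic ball of capacity $\theta a$ for $dd^c\psi$.

In case (1), the function $\log F-\psi\geq(1-\theta)\log H-\mathrm{const}$ tends to $+\infty$. So~\eqref{eq:gap} holds for $\varphi=\log F$ and a large ball $\Omega$, and $w_G(F)\geq\theta a$. In case (2), for the same reason,~\eqref{eq:gap} holds for $\varphi=\log H$ and some $\Omega$. It persists for $\varphi=\log H_n$ when $n$ is large, and then $w_G(H_n)\geq\theta a$. Both assertions follow on letting $\theta\to1$ and $a\to w_G(H)$.

For (3), put $\rho(t)=\log F(Qt)$ and $E=|Pt|^2+e^\rho$. Clearly $E$ tends to infinity. Let $L_f$ denote the Levi form of a function $f$ at $t$. For a vector $\xi\neq0$, we have
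$$
E^2L_{\log E}(\xi)=Ee^\rho L_\rho(\xi)+\big(|x|^2|y|^2-|\langle x,y\rangle|^2\big),
$$
where $x=(Pt,e^{\rho/2})$ and $y=(P\xi,e^{\rho/2}\partial\rho(\xi))$. Both terms on the right are non-negative. If $Q\xi\neq0$, the first is positive. If $Q\xi=0$, then $x$ and $y=(P\xi,0)$ are linearly independent, and the second is positive.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $F$ be admissible. Suppose that there is a constant $c$ such that
\begin{equation}\label{eq:growth}
|t_k|^2\leq c\,F(0,\ldots,0,t_k,\ldots,t_r)\qquad\text{for all $t\in\mathbb C^r$ and $1\leq k\leq r$.}
\end{equation}
Then $w_G(F)\geq1$.
\end{proposition}

\begin{proof}
For $1\leq k\leq r$ and $\varepsilon\geq0$, set
$$
F_{k,\varepsilon}(t)=|t_1|^2+\cdots+|t_k|^2+F(0,\ldots,0,\varepsilon t_k,t_{k+1},\ldots,t_r).
$$
These functions are admissible by Lemma~\ref{lem:rules}(3). Write $F_k=F_{k,0}$ and $F_0=F$. For $\varepsilon>0$, the change of coordinate $t_k\mapsto t_k/\varepsilon$ transforms $F_{k,\varepsilon}$ into $F_{k-1}+\varepsilon^{-2}|t_k|^2$. By~\eqref{eq:growth}, this is at most $(1+c\varepsilon^{-2})F_{k-1}$. Hence $w_G(F_{k,\varepsilon})\leq w_G(F_{k-1})$ by Lemma~\ref{lem:rules}(1). Letting $\varepsilon\to0$, we obtain $w_G(F_k)\leq w_G(F_{k-1})$ from Lemma~\ref{lem:rules}(2). Finally $F_r=F(0)+|t|^2$, so~\eqref{eq:FS} gives $w_G(F)\geq w_G(F_r)=1$.
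\end{proof}

\subsection{}
It remains to write down a potential on the open cell.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
All but one point of $C_j$ lies in $Z^\circ$, so every $\ell_j$ is positive. After scaling $\omega$, we may assume that $\kappa=1$.

Let $\sigma_k$ be a section of $\mathcal O(D_k)$ with divisor $D_k$, and choose a Hermitian metric with $\|\sigma_k\|\leq1$. Its Chern form $\Theta_k$ represents $[D_k]$ and equals $-dd^c\log\|\sigma_k\|^2$ away from $D_k$. By~\eqref{eq:class} and the $\partial\bar\partial$-lemma, $\omega=\sum_k\ell_k\Theta_k+dd^ch$ for a smooth function $h$ on $Z_{\bf i}$, which we may take to be non-negative. On $Z^\circ=\mathbb C^r$, we thus have
$$
\omega=dd^c\log F,\qquad F=e^h\prod_{k=1}^r\|\sigma_k\|^{-2\ell_k}.
$$
As all the $\ell_k$ are at least $1$, we get $F\geq\|\sigma_k\|^{-2}$ for each $k$. In particular, $F$ tends to infinity at the boundary of $Z^\circ$, so it is admissible.

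By~\eqref{eq:q}, the polar divisor of $t_k$ on $Y_k$ is $D_k|_{Y_k}$. So $t_k\sigma_k$ is a holomorphic section over the compact variety $Y_k$, and its norm is bounded. This gives $|t_k|^2\leq c\,\|\sigma_k\|^{-2}\leq cF$ on $Y_k\cap Z^\circ$, which is~\eqref{eq:growth}. Proposition~\ref{prop:criterion} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:orbit}]
The orbit is a K\"ahler manifold $G/P$ with $P\supset B$. Let $BwP/P$ be its open cell, with $w$ of minimal length, and let ${\bf i}$ be a reduced word for $w$. The map $Z_{\bf i}\to G/P$ induced by $\pi_r$ sends $Z^\circ$ isomorphically onto this cell, so Theorem~\ref{thm:lower} applies to the pull-back of the symplectic form. By Lemma~\ref{lem:dual} and linearity in $\lambda$, the positive number $\ell_j$ is the value of $\lambda$ on the positive coroot $s_{i_r}\cdots s_{i_{j+1}}(\alpha_{i_j}^\vee)$. This coroot is a sum of simple coroots, so $\ell_j$ is at least the smallest non-zero $\langle\lambda,\alpha_i^\vee\rangle$.
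\end{proof}

\end{document}
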